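\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\U}{\mathcal U}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title{Families of retractions and the Lindel\"of property of iterated function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The iterated function spaces of a Corson compact space are Lindel\"of, and Sokolov showed that the converse fails. We determine, in ZFC and for every compact space $K$, what can be recovered from the Lindel\"of property. The space $C_p(K)^\omega\times C_p(C_p(K))$ is Lindel\"of iff $K$ has a stationary family of canonical retractions onto metrizable subspaces, and then the product of all the iterated function spaces is Lindel\"of. The space $K$ is Sokolov iff $C_p(K)^\omega\times P$ and $C_p(C_p(K))\times P$ are Lindel\"of for every separable metrizable $P$. We also prove that Pol's compact space, whose first function space is Lindel\"of, has a second function space of uncountable extent. Finally, we characterize the Corson compact spaces of weight at most $\omega_1$ by the Lindel\"of property of function spaces over products.
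\end{abstract}

\maketitle

\section{Preliminaries and Introduction}

All spaces are Tychonoff. We put $C_{p,0}(X)=X$ and $C_{p,n+1}(X)=C_p(C_{p,n}(X))$. For $x\in X^k$ and a $k$-tuple $B$ of rational open intervals, $[x;B]$ is the open set $\{f\in C_p(X):f(x_i)\in B_i\text{ for all }i\}$. The diagonal map of $A\subseteq C_p(X)$ is $\Delta_A:X\to\R^A$. A self-map of $X$ acts coordinatewise on the powers of $X$, under the same name. A space has \emph{countable extent} if each of its uncountable subsets has an accumulation point. A compact space is \emph{$\omega$-monolithic} if its separable closed subspaces are metrizable. The set of countable limit ordinals is denoted by $\Lambda$. By a \emph{model} we mean a countable elementary submodel of a sufficiently large $H(\theta)$ which contains the spaces under discussion. For other notions and standard facts of $C_p$-theory see \cite{ark}.

\medskip

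Retractions onto small subspaces are the main source of Lindel\"of function spaces. The Corson compact spaces are those with a full $r$-skeleton \cite{cuth}, and G.~A.~Sokolov \cite{sok1} proved that all their iterated function spaces are Lindel\"of. S.~P.~Gul'ko asked whether this property characterizes them \cite[Problem 1052]{opit}, and Sokolov \cite{sok2} gave a counterexample. Both of his results rest on the following notion, named and studied in \cite{tka}.

\begin{definition}
A space $X$ is \emph{Sokolov} if for every countable family $\mathcal F$ of closed subsets of finite powers of $X$ there is a continuous map $s:X\to X$ such that $s(X)$ has a countable network and $s(F)\subseteq F$ for all $F\in\mathcal F$.
\end{definition}

The usual definition takes one closed set in each power. It is equivalent, since $F$ may be replaced by $F\times X^m$.

The known results in the opposite direction assume much more than the Lindel\"of property. A compact space $K$ is Corson if $C_p(K)$ is primarily Lindel\"of (R.~Pol; see \cite[IV.3]{ark}) or, more generally, a continuous image of a space with a full $q$-skeleton (S.~Garc\'ia-Ferreira and R.~Rojas-Hern\'andez \cite{gr}). The monotone Sokolov property of $C_p(X)$ is dual to the monotone retractability of $X$ \cite{rt}. Our purpose is to obtain retractions from the Lindel\"of property alone.

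\begin{definition}
Let $K$ be compact. A countable set $S\subseteq K\cup C_p(K)$ is \emph{retractive} if, with $A=S\cap C_p(K)$, the map $\Delta_A$ sends $\cl(S\cap K)$ homeomorphically onto $\Delta_A(K)$. The \emph{canonical retraction} of $S$ is $(\Delta_A\restriction\cl(S\cap K))^{-1}\circ\Delta_A$. We call $K$ \emph{stationarily Corson} if the retractive sets are stationary among the countable subsets of $K\cup C_p(K)$.
\end{definition}

The name comes from a theorem of I.~Bandlow \cite{ban}: $K$ is Corson iff the retractive sets contain a club. We say that a model $M$ is \emph{good} for $K$ if $M\cap(K\cup C_p(K))$ is retractive. By elementarity, $\Delta_{M\cap C_p(K)}(K\cap M)$ is always dense in $\Delta_{M\cap C_p(K)}(K)$. Hence $M$ is good iff $M\cap C_p(K)$ separates the points of $K_M=\cl(K\cap M)$. Also, $K$ is stationarily Corson iff any prescribed set belongs to some good model.

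These are our main results.

\begin{theorem}\label{A}
For a compact space $K$ the following are equivalent:
\begin{enumerate}[(a)]
\item $K$ is stationarily Corson;
\item $\prod_{n\geq1}C_{p,n}(K)^\omega$ is Lindel\"of;
\item $C_p(K)^\omega\times C_{p,2}(K)$ is Lindel\"of;
\item $C_p(K)^\omega\times C_{p,2}(K)$ has countable extent.
\end{enumerate}
If $K$ is zero-dimensional, then $C_p(K)^\omega$ may be replaced by $C_p(K)$ in (c) and (d).
\end{theorem}

\begin{theorem}\label{B}
For a compact space $K$ the following are equivalent, where $P$ ranges over all separable metrizable spaces:
\begin{enumerate}[(a)]
\item $K$ is Sokolov;
\item $C_{p,n}(K)^\omega\times P$ is Lindel\"of for all $n\geq1$ and all $P$;
\item $C_p(K)^\omega\times P$ and $C_{p,2}(K)\times P$ are Lindel\"of for all $P$;
\item $K$ is $\omega$-monolithic and $C_p(K)^\omega\times P$ is Lindel\"of for all $P$.
\end{enumerate}
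\end{theorem}

\begin{theorem}\label{C}
There is a compact space $K$ such that $C_p(K)$ is Lindel\"of and $C_{p,2}(K)$ has uncountable extent.
\end{theorem}

Section 2 shows that convergence in $C_{p,2}(K)$ detects well-foundedness. In Section 3 we apply this to the space of Pol \cite{pol} and obtain Theorem \ref{C}. Theorem \ref{A} is proved in Section 4. Section 5 contains the proof of Theorem \ref{B}, and an example under $\diamondsuit$ showing that in Theorem \ref{A} it is not enough for each factor to be Lindel\"of. Section 6 returns to Gul'ko's problem and gives a correct form of the proposed characterization for spaces of weight at most $\omega_1$. We do not characterize the Lindel\"of property of $C_p(K)$ by itself.

\section{Ultrafilters and the second function space}

If $Z$ has countable extent, then every family $(z_\alpha)_{\alpha<\omega_1}$ in $Z$ converges along some free ultrafilter $\U$ on $\omega_1$. If $Z$ is Lindel\"of, then $\U$ can be chosen to contain all final segments of $\omega_1$. Once $\U$ is given, ``almost all $\alpha$'' refers to $\U$, and a function on $\omega_1$ is called \emph{fixed} if it is constant on a member of $\U$. Throughout this section $K$ is an infinite compact space.

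\begin{definition}
An \emph{invariant cover} is a cover $(G_n)_{n\in\omega}$ of $C_p(K)$ by cozero sets, each invariant under the addition of constant functions. A \emph{system} is a family $(G_{\alpha,n})_{\alpha<\omega_1,\,n\in\omega}$ which is an invariant cover for each $\alpha$. An ultrafilter on $\omega_1$ \emph{respects} the system if for each $f\in C_p(K)$ there is $n$ such that $f\in G_{\alpha,n}$ for almost all $\alpha$.
\end{definition}

The index $n$ may range over any countable set which does not depend on $\alpha$.

\begin{lemma}\label{code}
Given countably many systems, there are $\Phi_\alpha\in C_{p,2}(K)$, for $\alpha<\omega_1$, such that every ultrafilter along which $(\Phi_\alpha)$ converges respects all of them.
\end{lemma}

\begin{proof}
List the systems as $(G^k_{\alpha,n})$, $k\in\mathbb Z$, and choose $t\in K$. The cozero sets
\[
\{f\in G^k_{\alpha,n}:|f(t)-k|<1\},\qquad (k,n)\in\mathbb Z\times\omega,
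\]
cover $C_p(K)$. Enumerate them as $H_{\alpha,m}$, $m\in\omega$, using one enumeration of $\mathbb Z\times\omega$ for all $\alpha$. Take a continuous $u_{\alpha,m}:C_p(K)\to[0,1]$ whose cozero set is $H_{\alpha,m}$, and put
\[
\Phi_\alpha=\Big(\sum_{m\in\omega}2^{-m}u_{\alpha,m}\Big)^{-1}.
\]
Suppose that $(\Phi_\alpha)$ converges along $\U$. Given $f$ and $k$, let $g=f-f(t)+k$. For some $l$ we have $\Phi_\alpha(g)<2^l$ for almost all $\alpha$, and this inequality implies that $g\in H_{\alpha,m}$ for some $m\leq l$. So a single $m$ works for almost all $\alpha$. As $g(t)=k$, this $m$ corresponds to a pair $(k,n)$. By invariance, $f\in G^k_{\alpha,n}$ for almost all $\alpha$.
\end{proof}

Next we read an element of $\omega^\omega$ from a continuous function. Choose pairwise disjoint open sets $O_k\subseteq K$, points $t_k\in O_k$, a cluster point $t$ of the sequence $(t_k)$, and continuous functions $h_k:K\to[0,1]$ which vanish off $O_k$ and satisfy $h_k(t_k)=1$. Let
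\[
Q=\{v\in\R^\omega:\liminf_k|v_k|=0\},\qquad w(f)=(f(t_k)-f(t))_{k\in\omega}.
\]
Then $w:C_p(K)\to Q$ is continuous and is unchanged by adding constants. Consider the closed subset
\[
\{v\in Q:v_0=1\text{ and }v_{k+1}\in\{v_k,v_k/2\}\text{ for all }k\}
\]
of $Q$. The map $v\mapsto\{k:v_{k+1}\neq v_k\}$ is a homeomorphism of this set onto the space of infinite subsets of $\omega$, so we identify it with $\omega^\omega$. Each of its elements $v$ tends to $0$. Hence $f_v=\sum_kv_kh_k$ is continuous, and $w(f_v)=v$ because $t$ lies in no $O_k$. For an open set $O\subseteq\omega^\omega$ define
\[
O^*=w^{-1}\big(O\cup(Q\setminus\omega^\omega)\big).
\]
This is an invariant cozero set, since $Q$ is metrizable. If $w(f)\in\omega^\omega$, then $f\in O^*$ iff $w(f)\in O$.

\medskip

A \emph{descent} is a function $c:\omega_1\times\omega\to\omega_1$ such that $c(0,n)=0$, $c(\beta+1,n)=\beta$, and $(c(\gamma,n))_n$ is strictly increasing and cofinal in $\gamma$ for each $\gamma\in\Lambda$. Given a descent, define $\alpha_\sigma$ for $\alpha<\omega_1$ and $\sigma\in\omega^{<\omega}$ by
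\[
\alpha_\emptyset=\alpha,\qquad\alpha_{\sigma^\frown n}=c(\alpha_\sigma,n).
\]

\begin{lemma}\label{tree}
For every descent $c$ there is a system with the following property. If a free ultrafilter respects it, then for some $\sigma\in\omega^{<\omega}$:
\begin{enumerate}[(i)]
\item $\alpha\mapsto\alpha_\sigma$ is not fixed;
\item $\alpha\mapsto c(\alpha_\sigma,n)$ is fixed for every $n$;
\item $\alpha_\sigma\in\Lambda$ for almost all $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\alpha$, the open sets $O_{\alpha,n}=\{v\in\omega^\omega:\alpha_{v\restriction n}=0\}$ cover $\omega^\omega$, because there is no infinite decreasing sequence of ordinals. Take the system $(O^*_{\alpha,n})$.

The function $\alpha\mapsto\alpha_\emptyset$ is not fixed. If no $\sigma$ satisfied (i) and (ii), we could build $v\in\omega^\omega$ such that $\alpha\mapsto\alpha_{v\restriction n}$ is not fixed for any $n$. But for some $n$ we have $f_v\in O^*_{\alpha,n}$, that is, $\alpha_{v\restriction n}=0$, for almost all $\alpha$. So some $\sigma$ satisfies (i) and (ii). If $\alpha_\sigma$ were $0$ for almost all $\alpha$, or a successor for almost all $\alpha$, then it would be fixed by (ii). This gives (iii).
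\end{proof}

\section{The second function space of Pol's compact space}

For each $\gamma\in\Lambda$ choose a set $L_\gamma\subseteq\gamma$ of successor ordinals which is cofinal in $\gamma$ and has order type $\omega$. For $S\subseteq\Lambda$, topologize $\omega_1$ so that the points outside $S$ are isolated and the basic neighborhoods of $\gamma\in S$ are the sets $\{\gamma\}\cup(L_\gamma\setminus F)$ with $F$ finite. Let $K_S=\omega_1\cup\{\infty\}$ be the one-point compactification. Pol \cite{pol} proved that $C(K_\Lambda)$ is Lindel\"of in its weak topology, so $C_p(K_\Lambda)$ is Lindel\"of. Theorem \ref{C} is therefore a consequence of the next result.

\begin{theorem}\label{pol}
The space $C_{p,2}(K_\Lambda)$ has uncountable extent.
\end{theorem}

\begin{proof}
Let $K=K_\Lambda$. Define $w$ as in Section 2, using $O_k=\{k\}$, $t_k=k$ and $t=\omega$. Then every $f_v$ vanishes outside the set of natural numbers. Take a descent $c$ such that $(c(\gamma,n))_n$ enumerates $L_\gamma\setminus\omega$ for every limit $\gamma>\omega$. For $\beta<\omega_1$ choose a surjection $e_\beta:\omega\to\beta+1$, and let $\langle p,q\rangle$ be a bijection from $\omega\times\omega$ onto $\omega$. For a limit $\gamma>\omega$ and $j=\langle p,q\rangle$ put
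\[
b(\gamma,j)=e_{c(\gamma,p)}(q)<\gamma .
\]
If $b(\gamma,j)<c(\gamma,n)$, let $H(\gamma,n,j)=C_p(K)$. Otherwise let $H(\gamma,n,j)$ consist of the functions $f$ such that
\[
|f(b(\gamma,j))-f(\gamma)|<1\quad\text{or}\quad|f(b(\gamma,j))-f(\infty)|<1.
\]
The sets
\[
G(\gamma,n)=w^{-1}(Q\setminus\omega^\omega)\cup\bigcup_{j\in\omega}\big(\{v\in\omega^\omega:v(n)=j\}^*\cap H(\gamma,n,j)\big)
\]
are invariant cozero sets. If $w(f)=v\in\omega^\omega$, then $f\in G(\gamma,n)$ iff $f\in H(\gamma,n,v(n))$.

\medskip
\textbf{Claim.} The sets $G(\gamma,n)$, $n\in\omega$, cover $C_p(K)$.

\smallskip
\emph{Proof of the Claim.} It is enough to consider $f$ with $w(f)=v\in\omega^\omega$ and $b(\gamma,v(n))\geq c(\gamma,n)$ for all $n$. Then the ordinals $b(\gamma,v(n))$ tend to $\gamma$ from below. Each $\beta<\gamma$ has a neighborhood contained in $\beta+1$, and each $\beta>\gamma$ has a neighborhood disjoint from $\gamma$. Thus $\gamma$ or $\infty$ is a cluster point of this sequence in $K$, and so $f\in H(\gamma,n,v(n))$ for some $n$.
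\medskip

For each $\sigma\in\omega^{<\omega}$ form the system whose $\alpha$-th cover is $(G(\alpha_\sigma,n))_n$ if $\alpha_\sigma$ is a limit ordinal above $\omega$, and consists of copies of $C_p(K)$ otherwise. Suppose that $C_{p,2}(K)$ has countable extent. By Lemma \ref{code}, some free ultrafilter respects these systems and the system of Lemma \ref{tree}. Let $\sigma$ be as in that lemma, let $\beta_n$ be the fixed value of $c(\alpha_\sigma,n)$, and let $\delta=\sup_n\beta_n$. For almost all $\alpha$, the ordinal $\alpha_\sigma$ is a limit different from $\omega$ and from $\delta$. In particular, $\omega<\beta_0<\beta_1<\cdots$.

For each $n$ choose $b_n\in L_\delta$ with $b_n\geq\beta_n$, and then $p_n,q_n$ with $e_{\beta_{p_n}}(q_n)=b_n$. Put $v(n)=\langle p_n,q_n\rangle$, and let $f$ be the sum of $f_v$ and the characteristic function of the clopen set $\{\delta\}\cup(L_\delta\setminus\omega)$. Then $w(f)=v$. For each $n$ and almost all $\alpha$ we have
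\[
b(\alpha_\sigma,v(n))=b_n\geq c(\alpha_\sigma,n),\qquad f(b_n)=1,\qquad f(\alpha_\sigma)=f(\infty)=0,
\]
so $f\notin G(\alpha_\sigma,n)$. Hence the ultrafilter does not respect the system associated with $\sigma$, a contradiction.
\end{proof}

\section{Stationary families of retractions}

We first isolate the obstruction to being stationarily Corson.

\begin{definition}
A \emph{splitting chain} in a compact space $K$ consists of increasing sequences $(D_\alpha)_{\alpha<\omega_1}$ and $(A_\alpha)_{\alpha<\omega_1}$ of nonempty countable subsets of $K$ and $C_p(K)$, respectively, such that for each $\gamma\in\Lambda$:
\begin{enumerate}[(i)]
\item $D_\gamma=\bigcup_{\alpha<\gamma}D_\alpha$;
\item there are $x_\gamma,y_\gamma\in\cl D_\gamma$ and $f_\gamma\in A_{\gamma+1}$ with $f_\gamma(x_\gamma)=1$, $f_\gamma(y_\gamma)=0$, and $g(x_\gamma)=g(y_\gamma)$ for all $g\in A_\gamma$.
\end{enumerate}
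\end{definition}

\begin{lemma}\label{chain}
A compact space $K$ which is not stationarily Corson has a splitting chain. If $K$ is zero-dimensional, then the $f_\gamma$ can be taken with values in $\{0,1\}$.
\end{lemma}

\begin{proof}
There is a club consisting of non-retractive sets. Take a continuous chain $(M_\alpha)_{\alpha<\omega_1}$ of models containing this club, with $M_\alpha\in M_{\alpha+1}$. No $M_\alpha$ is good. Put $D_\alpha=K\cap M_\alpha$ and $A_\alpha=C_p(K)\cap M_\alpha$. Then $A_\gamma$ fails to separate two points of $\cl D_\gamma$. By elementarity, such points and a function separating them as required can be found in $M_{\gamma+1}$.
\end{proof}

The following proposition is the central step.

\begin{proposition}\label{main}
If $K$ has a splitting chain, then $C_p(K)^\omega\times C_{p,2}(K)$ has uncountable extent. If the $f_\gamma$ take values in $\{0,1\}$, then so does $C_p(K)\times C_{p,2}(K)$.
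\end{proposition}

\begin{proof}
Note that $K$ is infinite. Choose a descent $c$ and enumerations $D_\beta\times D_\beta=\{p_{\beta,i}:i\in\omega\}$. Put $f_\gamma=0$ for $\gamma\notin\Lambda$. For $\gamma\in\Lambda$ let
\[
E_\gamma=\{(a,b)\in D_\gamma\times D_\gamma:f_\gamma(a)-f_\gamma(b)>2/3\}.
\]
Then $(x_\gamma,y_\gamma)\in\cl E_\gamma$, and every member of $E_\gamma$ has the form $p_{c(\gamma,n),i}$. If $(a,b)=p_{c(\gamma,n),i}$ belongs to $E_\gamma$, define
\[
G(\gamma,n,i)=\big\{f\in C_p(K):\big|(f(a)-f(b))-(f(x_\gamma)-f(y_\gamma))\big|<1/3\big\},
\]
and otherwise let $G(\gamma,n,i)=\emptyset$. These sets form an invariant cover indexed by $(n,i)\in\omega\times\omega$. For $\gamma\notin\Lambda$ let $G(\gamma,n,i)=C_p(K)$. Each $\sigma\in\omega^{<\omega}$ gives a system $(G(\alpha_\sigma,n,i))$. Apply Lemma \ref{code} to these systems and to the system of Lemma \ref{tree}, and consider the points
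\[
z_\alpha=\big((f_{\alpha_\sigma})_{\sigma\in\omega^{<\omega}},\Phi_\alpha\big)\in C_p(K)^{\omega^{<\omega}}\times C_{p,2}(K).
\]
Suppose that $(z_\alpha)$ converges along a free ultrafilter. Let $\sigma$ be given by Lemma \ref{tree}, write $\gamma(\alpha)=\alpha_\sigma$, and let $f\in C_p(K)$ be the limit of $(f_{\gamma(\alpha)})$.

\medskip
\textbf{Claim.} $|f(x_{\gamma(\alpha)})-f(y_{\gamma(\alpha)})|<1/3$ for almost all $\alpha$.

\smallskip
\emph{Proof of the Claim.} Let $\beta\leq\omega_1$ be least such that $\gamma(\alpha)<\beta$ for almost all $\alpha$. Since $\gamma(\alpha)$ is not fixed, $\beta$ is a limit ordinal. Hence $f_{\gamma(\alpha)}$ belongs to $A=\bigcup_{\xi<\beta}A_\xi$ for almost all $\alpha$. It follows that two points of $K$ which are not separated by $A$ are not separated by $f$. As $f$ is continuous, the set
\[
\{(x,y)\in K^2:|f(x)-f(y)|\geq1/3\}
\]
is compact, and it is covered by the open sets $\{(x,y):g(x)\neq g(y)\}$ with $g\in A$. Finitely many $g$ suffice, and they lie in some $A_\xi$ with $\xi<\beta$. For almost all $\alpha$ we have $\gamma(\alpha)\geq\xi$, and then none of these functions separates $x_{\gamma(\alpha)}$ from $y_{\gamma(\alpha)}$. This proves the Claim.
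\medskip

The ultrafilter respects the system associated with $\sigma$, so there is $(n,i)$ with $f\in G(\gamma(\alpha),n,i)$ for almost all $\alpha$. The ordinal $c(\gamma(\alpha),n)$ is fixed. Therefore $p_{c(\gamma(\alpha),n),i}$ is one and the same pair $(a,b)$ for almost all $\alpha$, and $(a,b)\in E_{\gamma(\alpha)}$ for almost all $\alpha$. Passing to the limit gives $f(a)-f(b)\geq2/3$. On the other hand, the Claim and the definition of $G(\gamma(\alpha),n,i)$ give $f(a)-f(b)<2/3$. This contradiction proves the first assertion.

For the second, observe that the $z_\alpha$ then lie in a copy of $C_p(K,\{0,1\})^\omega\times C_{p,2}(K)$. The first factor is homeomorphic to the closed subspace of $C_p(K)$ formed by the functions with values in the Cantor set.
\end{proof}

We now turn to the other direction. The idea of passing retractions to function spaces by duality is taken from \cite{sok1} and \cite{rt}. Since we need products which mix even and odd iterates, we use a property that is dual to itself.

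Let $M$ be good for $K$, and let $r$ be its canonical retraction. Define a continuous self-map $r$ of each $C_{p,n+1}(K)$ recursively by $r(g)=g\circ r$. It acts coordinatewise on products. Call a finite product of spaces $C_{p,n}(K)$, $n\geq0$, \emph{admissible}; the empty product is a single point.

\begin{lemma}\label{dual}
Let $Z,Z'$ be admissible, and let $R\in M$ be a set of pairs $(z,O)$ with $z\in Z$ and $O$ open in $Z'$. Suppose that $(z,O)\in R$, that $V$ is a neighborhood of $r(z)$, and that $u\in Z'$ satisfies $r(u)\in O$. Then there is $(z',O')\in R\cap M$ with $z'\in V$ and $r(u)\in O'$.
\end{lemma}

\begin{proof}
When $Z'$ is a point, the assertion says that
\begin{equation}\label{closure}
z\in F\in M\text{ and }F\subseteq Z\quad\Longrightarrow\quad r(z)\in\cl(F\cap M).
\end{equation}
Taking for $F$ a singleton, or the preimage of a rational interval, we see that \eqref{closure} implies
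\begin{equation}\label{fix}
r(z)=z\ \text{ for }z\in Z\cap M,\qquad g\circ r=g\ \text{ for }g\in C_p(Z)\cap M.
\end{equation}
We use induction on the largest $n$ such that $C_{p,n}(K)$ occurs in $Z\times Z'$ and, for a given $n\geq1$, on the number of its occurrences.

\medskip
\emph{Case 1. $Z$ and $Z'$ are powers of $K$.} The functions in $M$ generate the topology of $K_M$ and satisfy $g\circ r=g$. So, for any point $z$ of a finite power of $K$ and any neighborhood $V$ of $r(z)$, there is an open $N\in M$ containing $z$ and $r(z)$ such that $M\cap\cl N\subseteq V$.

Take such an $N$ for the given $z$ and $V$. The family
\[
\mathcal G=\{O':(z',O')\in R\text{ for some }z'\in N\}
\]
belongs to $M$, and $r(u)\in\bigcup\mathcal G$. Choose an open $N'\in M$ with $r(u)\in N'$ and $M\cap\cl N'\subseteq\bigcup\mathcal G$. By elementarity, $\cl N'\subseteq\bigcup\mathcal G$, and by compactness $\cl N'$ is covered by a finite subfamily of $\mathcal G$ lying in $M$. Thus $r(u)\in O'$ for some $O'\in\mathcal G\cap M$. By elementarity again, $(z',O')\in R$ for some $z'\in N\cap M\subseteq V$.

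\medskip
In the remaining cases $C_p(X)$ is a factor of the largest index, so \eqref{fix} holds for $X$.

\medskip
\emph{Case 2. $Z=Z_0\times C_p(X)$.} Write $z=(z_0,g)$. We may assume that $V=V_0\times[x;B]$ with $x\in X^k$, so that $g(r(x_i))\in B_i$ for all $i$. Apply the inductive hypothesis to $Z_0$ and $Z'\times X^k$, with the neighborhood $V_0$, the point $(u,x)$, and the set
\[
\Big\{\Big(z_0',\,O'\times\prod_i(g')^{-1}(B_i)\Big):((z_0',g'),O')\in R\Big\}\in M.
\]
Together with elementarity, it gives $((z_0',g'),O')\in R\cap M$ such that $z_0'\in V_0$, $r(u)\in O'$ and $g'(r(x_i))\in B_i$ for all $i$. By \eqref{fix}, $g'\in[x;B]$.

\medskip
\emph{Case 3. $Z'=Z_0'\times C_p(X)$.} Write $u=(u_0,g)$. Choose an open $O_0\subseteq Z_0'$, a point $x\in X^k$ and a tuple $B$ such that $r(u)\in O_0\times[x;B]\subseteq O$. Let $R'\in M$ consist of the pairs $((z',x'),O_0')$ such that $O_0'$ is open and $O_0'\times[x';B]\subseteq O'$ for some $O'$ with $(z',O')\in R$. Then $((z,x),O_0)\in R'$, and $V\times\prod_ig^{-1}(B_i)$ is a neighborhood of $r(z,x)$.

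The inductive hypothesis for $Z\times X^k$ and $Z_0'$ gives $((z',x'),O_0')\in R'\cap M$ with $z'\in V$, $g\in[x';B]$ and $r(u_0)\in O_0'$. By \eqref{fix}, $r(x')=x'$, so $g\circ r\in[x';B]$. A corresponding $O'$ can be chosen in $M$, and it contains $r(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(a)$\Rightarrow$(b). Write the product as $\prod_{i\in\omega}X_i$, where each $X_i$ is some $C_{p,n}(K)$. It suffices to consider an open cover $\mathcal G$ whose members have the form $O\times\prod_{i\geq m}X_i$. Take a good model $M$ containing $\mathcal G$ and the sequence $(X_i)$.

Let $u$ be a point of the product. Then $r(u)$ lies in a member of $\mathcal G$ of the above form, for some $m$. By Lemma \ref{dual}, with $Z$ a point and $Z'=\prod_{i<m}X_i$, it lies in such a member $O'\times\prod_{i\geq m}X_i$ with $O'\in M$. Applying \eqref{closure} to the closed set $Z'\setminus O'$, we see that $u$ lies in this member too. Hence $\mathcal G\cap M$ is a countable subcover.

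The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are clear. The implication (d)$\Rightarrow$(a) and the zero-dimensional version follow from Lemma \ref{chain} and Proposition \ref{main}.
\end{proof}

\begin{corollary}\label{reflect}
For a compact space $K$ the following are equivalent:
\begin{enumerate}[(a)]
\item $K$ is stationarily Corson;
\item $K$ has no splitting chain;
\item every continuous image of $K$ is stationarily Corson;
\item every continuous image of $K$ of weight at most $\omega_1$ is stationarily Corson.
\end{enumerate}
\end{corollary}

\begin{proof}
The equivalence of (a) and (b) follows from Lemma \ref{chain}, Proposition \ref{main} and Theorem \ref{A}. A splitting chain in an image of $K$ lifts to $K$: compose the functions with the quotient map, choose a preimage of each point of $\bigcup_\alpha D_\alpha$, and use that the quotient map is closed. A splitting chain in $K$ descends to $\Delta_A(K)$, where $A=\bigcup_\alpha A_\alpha$, and this image has weight at most $\omega_1$.
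\end{proof}

\section{Sokolov compact spaces}

By \eqref{closure}, every stationarily Corson space is Sokolov. We shall use the following known facts.
\begin{itemize}
\item If $X$ is Sokolov, then so is $C_p(X)$, and all finite powers of a Sokolov compact space have countable tightness \cite{sok1,tka}.
\item If all finite powers of $X$ are Lindel\"of, then all finite powers of $C_p(X)$ have countable tightness (Arhangel'skii and Pytkeev; see \cite[II.1]{ark}).
\end{itemize}
The next lemma is Sokolov's argument from \cite{sok1} with an additional factor.

\begin{lemma}\label{sok}
If $X$ is Sokolov and its finite powers have countable tightness, then $C_p(X)^\omega\times P$ is Lindel\"of for every separable metrizable $P$.
\end{lemma}

\begin{proof}
Identify $C_p(X)^\omega$ with $C_p(X,\R^\omega)$ and take an open cover $\mathcal G$ of the product. Let $\tau=(B,O)$, where $B$ is a $k$-tuple from a countable base of $\R^\omega$ and $O$ belongs to a countable base of $P$. Let $T_\tau$ be the set of $x\in X^k$ such that $[x;B]\times O$ lies in a member of $\mathcal G$.

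Choose a continuous $s:X\to X$ whose range has a countable network and which preserves every $\cl T_\tau$. Since $s(\cl T_\tau)$ is separable and $X^k$ has countable tightness, there is a countable $T'_\tau\subseteq T_\tau$ with $s(\cl T_\tau)\subseteq\cl T'_\tau$.

Given $(g,p)$, choose $\tau=(B,O)$ and $x\in T_\tau$ with $(g\circ s,p)\in[x;B]\times O$. Then $g\in[s(x);B]$, so by continuity $g\in[x';B]$ for some $x'\in T'_\tau$. Thus the countably many sets $[x';B]\times O$ with $x'\in T'_\tau$ form a cover refining $\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The implication (a)$\Rightarrow$(b) follows by induction on $n$ from Lemma \ref{sok} and the two facts above, and (b)$\Rightarrow$(c) is clear.

\medskip
(c)$\Rightarrow$(d). Suppose that $D\subseteq K$ is countable and $\cl D$ is not metrizable. No countable family of continuous functions separates the points of $\cl D$. So we can choose $x_\alpha,y_\alpha\in\cl D$ and $f_\alpha\in C_p(K)$, for $\alpha<\omega_1$, with $f_\alpha(x_\alpha)=1$, $f_\alpha(y_\alpha)=0$, and $f_\beta(x_\alpha)=f_\beta(y_\alpha)$ whenever $\beta<\alpha$. Put
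\[
E_\alpha=\{(a,b)\in D\times D:f_\alpha(a)-f_\alpha(b)>1/2\},\qquad P=\{E_\alpha:\alpha<\omega_1\}\subseteq2^{D\times D}.
\]
For $(a,b)\in E_\alpha$ let
\[
G_{\alpha,(a,b)}=\big\{f\in C_p(K):\big|(f(a)-f(b))-(f(x_\alpha)-f(y_\alpha))\big|<1/2\big\},
\]
and let $G_{\alpha,(a,b)}=\emptyset$ for the other pairs in $D\times D$. This is a system, because $(x_\alpha,y_\alpha)\in\cl E_\alpha$.

Since $C_{p,2}(K)\times P$ is Lindel\"of, Lemma \ref{code} gives an ultrafilter which contains all final segments, respects the system, and along which $(E_\alpha)$ converges to some $E_\beta$. Choose $(a,b)$ with $f_\beta\in G_{\alpha,(a,b)}$ for almost all $\alpha$. Then $(a,b)\in E_\alpha$ for almost all $\alpha$, so $(a,b)\in E_\beta$. But taking $\alpha>\beta$ we get $|f_\beta(a)-f_\beta(b)|<1/2$, a contradiction.

\medskip
(d)$\Rightarrow$(a). Let $\mathcal F$ be a countable family of closed subsets of finite powers of $K$, with $K\in\mathcal F$, and let $I=[0,1]^\omega$. For each nonempty countable $D\subseteq K$ choose a continuous map $e_D:K\to I$ which is one-to-one on the metrizable space $\cl D$. We regard $e_D$ as a point of $C_p(K)^\omega$. For $F\in\mathcal F$ with $F\subseteq K^n$, put
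\[
c_D(F)=e_D\big(F\cap(\cl D)^n\big).
\]
This is a point of the compact metrizable hyperspace of closed subsets of $I^n$. So $c_D=(c_D(F))_{F\in\mathcal F}$ belongs to a countable product of such hyperspaces. Let $P$ be the subspace consisting of all the $c_D$.

In $C_p(K)^\omega\times P$ consider the closed sets
\[
Z_D=\cl\{(e_{D'},c_{D'}):D'\supseteq D\}.
\]
Any countably many of them have a common point. By the Lindel\"of property, all of them contain some point $(e,c_E)$.

Let $z\in F\in\mathcal F$, and let $D$ be the set of coordinates of $z$. For every $D'\supseteq D$ we have $e_{D'}(z)\in c_{D'}(F)$. The membership relation between points and closed sets is closed, so $e(z)\in c_E(F)$. The case $F=K$ shows that $e(K)\subseteq e_E(\cl E)$. Therefore
\[
s=(e_E\restriction\cl E)^{-1}\circ e
\]
is a continuous map of $K$ into the metrizable compact space $\cl E$, and $s(F)\subseteq F$ for every $F\in\mathcal F$.
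\end{proof}

The hypothesis of $\omega$-monolithicity in (d) cannot be omitted in ZFC. Under CH, Kunen's compact space is separable and not metrizable, while the countable power of its function space is hereditarily Lindel\"of (see \cite{neg}).

\begin{corollary}
The space $K_\Lambda$ is $\omega$-monolithic and has a Lindel\"of function space, but it is not Sokolov. Moreover, $C_p(K_\Lambda)\times P$ is not Lindel\"of for some separable metrizable $P$.
\end{corollary}

\begin{proof}
Countable subsets of $K_\Lambda$ have countable closures, and $K_\Lambda$ is not Sokolov by Theorems \ref{pol} and \ref{B}. For a zero-dimensional space, the maps $e_D$ in the proof of (d)$\Rightarrow$(a) can be taken into the Cantor set. That proof then uses only the Lindel\"of property of $C_p(K)\times P$.
\end{proof}

The two classes characterized by Theorems \ref{A} and \ref{B} need not coincide.

\begin{example}\label{suslin}
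Under $\diamondsuit$ there is a Sokolov compact space $K$ such that $C_p(K)\times C_{p,2}(K)$ has uncountable extent. By Theorem \ref{B}, every $C_{p,n}(K)$ is Lindel\"of.
\end{example}

\begin{proof}
Let $T$ be a normal Suslin tree in which every node has infinitely many immediate successors and which is \emph{full}: for any distinct nodes $u_1,\dots,u_m$ of one level, the tuples of nodes of equal height above $(u_1,\dots,u_m)$ form a Suslin tree. Such trees exist under $\diamondsuit$ (see \cite{tod}). Give $T$ the locally compact topology generated by the sets $[0,t]=\{u:u\leq t\}$ and their complements, and let $K=T\cup\{\infty\}$ be its one-point compactification.

Let $D_\alpha=T_{<\alpha}\cup\{\infty\}$, and let $A_\alpha$ consist of $0$ and the characteristic functions of the sets $[0,t]$ with $t\in T_{<\alpha}$. With $x_\gamma\in T_\gamma$ and $y_\gamma=\infty$, this is a splitting chain. So Proposition \ref{main} gives the assertion about the extent.

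Let $\mathcal F$ be a countable family of closed subsets of finite powers of $K$. Take a model $M$ containing $T$ and $\mathcal F$, and put $\delta=M\cap\omega_1$. Define $s:K\to K$ to be the identity on $T_{\leq\delta}$ and to take the value $\infty$ elsewhere. This map is continuous and has countable range. Let $z\in F\in\mathcal F$, and let $V$ be a neighborhood of $s(z)$. We shall show that $V$ meets $F$.

Let $J_0$ and $J_1$ be the sets of indices $j$ such that $z_j$ has height $\delta$ and height greater than $\delta$, respectively. The other coordinates of $z$ belong to $M$, and we may assume that $J_0\cup J_1\neq\emptyset$. Choose $t_1,\dots,t_m\in T_\delta$ and $\beta<\delta$ such that the nodes $t_i\restriction\beta$ are distinct, each $z_j$ with $j\in J_0\cup J_1$ satisfies $z_j\geq t_{i(j)}$ for some $i(j)$, and $V$ contains every $z'$ with these properties:
\begin{itemize}
\item $z'_j=z_j$ for $j\notin J_0\cup J_1$;
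\item $t_{i(j)}\restriction\beta\leq z'_j\leq t_{i(j)}$ for $j\in J_0$;
\item for $j\in J_1$, the node $z'_j$ has height strictly between $\beta$ and $\delta$ and lies below no $t_i$.
\end{itemize}

Let $W\in M$ be the Suslin tree of tuples above $(t_i\restriction\beta)_i$. Every dense open subset of $W$ which belongs to $M$ contains a predecessor of $t=(t_i)_i$. A \emph{witness} for $v\in W$ is a point $z'\in F$ with $z'_j=z_j$ for $j\notin J_0\cup J_1$, $z'_j=v_{i(j)}$ for $j\in J_0$, and $z'_j>v_{i(j)}$ for $j\in J_1$. The set of nodes with a witness belongs to $M$ and contains $t$. Hence it is dense above some predecessor of $t$.

If $z'$ is a witness for $v$, then $v$ has an immediate successor $v'$ with $v'_{i(j)}\not\leq z'_j$ for all $j\in J_1$. Thus the nodes $v'$ obtained in this way are also dense above that predecessor, and one of them lies below $t$. A corresponding witness $z'$ can be chosen in $M$. It has the three listed properties, so $z'\in V\cap F$.
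\end{proof}

\section{Products and Corson compact spaces}

Theorem \ref{A} distinguishes stationary families of retractions from nonstationary ones. To recognize clubs, we take products with the ladder system spaces of Section 3, which are the spaces Sokolov used in \cite{sok2}.

\begin{theorem}\label{prod}
For a compact space $K$ the following are equivalent:
\begin{enumerate}[(a)]
\item $K\times L$ is stationarily Corson whenever the compact space $L$ is;
\item every continuous image of $K$ of weight at most $\omega_1$ is Corson.
\end{enumerate}
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(a). Suppose that $L$ is stationarily Corson and $K\times L$ has a splitting chain. The $\omega_1$ functions of the chain factor through $K'\times L$ for some image $K'$ of $K$ of weight at most $\omega_1$, and the chain descends to $K'\times L$. By Bandlow's theorem, the retractive sets of $K'$ contain a club. Any model which contains this club and is good for $L$ is good for $K'$, and hence for $K'\times L$. So $K'\times L$ is stationarily Corson, contrary to Corollary \ref{reflect}.

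\medskip
(a)$\Rightarrow$(b). Let $K'$ be an image of $K$ of weight at most $\omega_1$. By Corollary \ref{reflect}, $K'$ also satisfies (a). In particular, it is Sokolov and has countable tightness. Take a continuous chain $(M_\alpha)_{\alpha<\omega_1}$ of models with $M_\alpha\in M_{\alpha+1}$, and put $D_\alpha=K'\cap M_\alpha$ and $A_\alpha=C_p(K')\cap M_\alpha$. The union of the $D_\alpha$ is dense, so $K'=\bigcup_\alpha\cl D_\alpha$. Let $S$ be the set of $\gamma\in\Lambda$ such that $M_\gamma$ is not good for $K'$.

Suppose that $S$ is stationary, and let $L=K_{\Lambda\setminus S}$. If $M$ is a model with $\delta=M\cap\omega_1\in S$, then $\cl(L\cap M)=\delta\cup\{\infty\}\subseteq M$, so $M$ is good for $L$. Thus $L$ is stationarily Corson.

Let $\chi_\beta\in C_p(L)$ be the characteristic function of $\{\beta\}\cup L_\beta$ if $\beta\in\Lambda\setminus S$, and of $\{\beta\}$ otherwise. In $K'\times L$ take the sets $D_\alpha\times(\alpha\cup\{\infty\})$, together with the functions in $A_\alpha\cup\{\chi_\beta:\beta<\alpha\}$ composed with the projections. They form a splitting chain. Indeed, at $\gamma\in S$ we use $(x,\infty)$ and $(y,\infty)$, where $x,y\in\cl D_\gamma$ are distinct points not separated by $A_\gamma$, chosen in $M_{\gamma+1}$. At $\gamma\in\Lambda\setminus S$ we use $(d,\gamma)$ and $(d,\infty)$ with $d\in D_0$. This contradicts (a).

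Hence $S$ is disjoint from a club of $\omega_1$. If a model $M$ contains this club and the sequences $(D_\alpha)$ and $(A_\alpha)$, and $\delta=M\cap\omega_1$, then $\delta\notin S$, $K'\cap M\subseteq\cl D_\delta$ and $A_\delta\subseteq M$. So every such $M$ is good for $K'$, and $K'$ is Corson by Bandlow's theorem.
\end{proof}

Write $\Pi(K)=\prod_{n\geq1}C_{p,n}(K)^\omega$. Since continuous images of Corson compact spaces are Corson, Theorems \ref{A} and \ref{prod} give the following version of the characterization proposed by Gul'ko.

\begin{corollary}
A compact space $K$ of weight at most $\omega_1$ is Corson iff $\Pi(K\times L)$ is Lindel\"of for every compact space $L$ such that $\Pi(L)$ is Lindel\"of.
\end{corollary}

The restriction on the weight cannot be removed in ZFC. From a non-reflecting stationary set of ordinals of countable cofinality in $\omega_2$, M.~Magidor and G.~Plebanek \cite{mp} constructed a compact space which is not Corson and satisfies condition (b) of Theorem \ref{prod}.

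\medskip

For compact spaces we now have the implications
\[
\text{Corson}\ \Rightarrow\ \text{stationarily Corson}\ \Rightarrow\ \text{Sokolov}\ \Rightarrow\ C_p(K)\text{ is Lindel\"of}.
\]
The first cannot be reversed, by Sokolov's example \cite{sok2}. Under $\diamondsuit$ the second cannot be reversed, by Example \ref{suslin}. The third cannot be reversed, by Theorem \ref{pol}. Two questions remain.

\begin{question}
Does $\mathrm{MA}+\neg\mathrm{CH}$ imply that every Sokolov compact space is stationarily Corson?
\end{question}

\begin{question}
Let $K$ be an $\omega$-monolithic compact space such that $C_{p,n}(K)$ is Lindel\"of for every $n$. Must $K$ be Sokolov?
\end{question}

\end{document}
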